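\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}{Proposition}[section]
\newtheorem{lm}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\newcommand{\E}{\mathsf{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tp}{\mathsf{T}}
\newcommand{\un}{\mathrm{u}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}

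\title{Sending Correlated Gaussians over a Gaussian MAC:\\
Optimal Uncoded Transmission without Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider several transmitters that observe correlated Gaussian sequences and share a Gaussian multiple-access channel. The receiver estimates some of these sequences, or hidden sequences underlying them, under squared-error distortion. Uncoded transmission is known to be optimal when the source, the powers, and the distortion measure are matched. Our interest is in networks that are not matched.

For every Gauss--Markov tree source with two or more transmitters, and for arbitrary power ratios, we determine the entire distortion region below a positive signal-to-noise ratio (SNR). Uncoded transmission minimizes all the distortions simultaneously, even among codes of unlimited bandwidth. For the Gaussian sensor network with a total power budget and one channel use per sample, we find the exact minimal distortion in two regimes. The first comprises all networks, of any size, gains, and observation noises, in which no sensor could exceed a channel SNR of $1/4$ using the whole budget. The second comprises all channel SNRs, provided that the gains are equal and the observation SNRs differ by at most one.
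\end{abstract}

\section{Introduction}

We consider the transmission of a memoryless Gaussian vector source over a many-to-one Gaussian multiple-access channel (MAC). Every transmitter sees one component of the source, and the receiver estimates one or more components, which may be observed or hidden. The simplest strategy is for each transmitter to send a scaled copy of what it sees. We ask when no code can do better.

We show that this happens on large open sets of networks. For Gauss--Markov tree sources it always happens at low SNR, where we obtain the whole distortion region for every bandwidth expansion. For sensor networks we give a threshold that does not depend on the network, and a class of asymmetric networks that needs no threshold at all. We do not determine the distortion region of every network at every SNR, and we do not claim that our thresholds are sharp.

Our starting point is the work of Lapidoth and Tinguely \cite{LT} on the bi-variate source. They proved that, below an SNR threshold, the uncoded distortion pair lies on the boundary of the distortion region. This leaves open whether one distortion can be lowered at the expense of the other. Gastpar \cite{Gastpar} proved that uncoded transmission is optimal when identical sensors observe a hidden Gaussian. Behroozi, Alajaji, and Linder \cite{BAL} gave bounds and a sufficient condition for asymmetric sensor networks, and Tian, Chen, Diggavi, and Shamai \cite{TCDS} gave conditions that cover both \cite{LT} and \cite{Gastpar}. Like the point-to-point theory \cite{GRV}, these results rest on matching. When a single variable is estimated, matching requires the sum of the channel inputs to be a sufficient statistic for it, a property destroyed by a generic perturbation of the network. Further necessary conditions appear in \cite{YLC,GGY}. To our knowledge, the minimal distortion of a generic asymmetric sensor network was not known at any positive SNR.

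For unlimited bandwidth, bounds on the energy--distortion trade-off were derived by Jain et al.\ \cite{Jain} and by Jiang et al.\ \cite{Jiang}. The latter showed that, in the symmetric sensor network, uncoded transmission has the optimal slope as the energy tends to zero. We show that it is exactly optimal on an interval of energies, with or without symmetry.

Our main technique is to split the channel noise into independent pieces, one per transmitter, and to show the receiver each input corrupted by its own piece. The split is chosen so that this does not help the uncoded scheme. A code can profit from the split channel by decorrelating its inputs, but it then loses received power on the actual channel. We weigh these two effects against each other. The ingredients are the maximal-correlation bound \cite{Wit} as used in \cite{LT}, entropy-power arguments from distributed source coding \cite{Oohama05,PTR,TVW}, and hypercontractivity \cite{Nelson}. A second bound refines maximal correlation by looking at the whole Hermite spectrum, in the spirit of Kang and Ulukus \cite{KU}, and uses a step from state masking \cite{MS}.

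\section{Problem Statement}

\subsection{Setup}

The source emits independent copies of a zero-mean Gaussian vector with unit-variance components. Transmitter $i\in\cL=\{1,\dots,L\}$ observes the component $S_i$. The covariance matrix of $(S_1,\dots,S_L)$ is $K$. For a component $T$ that is to be estimated we write $r_i=\E[TS_i]$. Blocks of $n$ source symbols are set in boldface, and logarithms are natural.

A code maps $n$ source symbols to $m$ channel uses by encoders $f_i\colon\mathbb{R}^n\to\mathbb{R}^m$. The receiver observes
\[
 \bY=\sum_{i=1}^L\bX_i+\bZ,\qquad \bX_i=f_i(\bS_i),
\]
where $\bZ$ is standard Gaussian and independent of the source. For random vectors we write $\langle\mathbf A,\mathbf B\rangle=\frac1n\E[\mathbf A^\tp\mathbf B]$, with norm $\|\cdot\|$. For matrices, $\|C\|^2=\frac1n\tr(C^\tp C)$. The Euclidean norm is $|\cdot|$. The constraints are
\begin{equation}\label{eq:ind}
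 \|\bX_i\|^2\le P_i,\qquad i\in\cL .
\end{equation}
Thus $P_i>0$ is the energy per source symbol, which for $m=n$ is the average power. The distortion of an estimate $\hat\bT(\bY)$ is $\|\bT-\hat\bT\|^2$.

\begin{dfn}
Given a list of components to be estimated and a bound on $m/n$, the \emph{distortion region} is the closure of the set of tuples that upper bound the distortions of some code satisfying the constraints.
\end{dfn}

Our lower bounds hold for every $n$. Other source variances, noise variances, and channel gains are absorbed by scaling. We assume $\E[\bX_i]=\mathbf0$, since the means can be removed by the encoders and restored by the receiver.

\subsection{Source Models}

The source is a \emph{Gauss--Markov tree} if its components are the nodes of a finite tree, each edge carries a number in $(0,1)$, and the correlation of two nodes is the product of these numbers along the path between them. The observations are $L\ge2$ distinct nodes, which need not be leaves. Examples are the bi-variate source of \cite{LT}, samples of a Gauss--Markov process, and independent noisy observations of one variable. Negative edge correlations are covered by changing signs.

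In a \emph{sensor network} only $T$ is estimated, and
\[
 S_i=r_iT+N_i,\qquad 0<r_i\le1,
\]
where $T,N_1,\dots,N_L$ are independent. The variance of $N_i$ is $v_i=1-r_i^2$, and $w_i=r_i^2/v_i$ is the \emph{observation SNR} of Sensor $i$. Here we also consider, in place of \eqref{eq:ind}, the budget
\begin{equation}\label{eq:budget}
 \sum_{i}\epsilon_i\|\bX_i\|^2\le1,\qquad \epsilon_i=1/\Gamma_i>0 .
\end{equation}
A total transmit power $P$, channel gains $g_i$, and noise variance $N$ correspond to $\Gamma_i=g_i^2P/N$. So $\Gamma_i$ is the channel SNR that Sensor $i$ would have if it were given the whole budget.

\subsection{The Uncoded Scheme}

The uncoded scheme sends $\bX_i=c_i\bS_i$ in $n$ channel uses and is silent in any others. Under \eqref{eq:ind} we take $c_i=\sqrt{P_i}$. Its distortion on $T$ is
\begin{equation}\label{eq:Du}
 D^\un(T)=1-\frac{(c^\tp r)^2}{1+c^\tp Kc}.
\end{equation}
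For nonsingular $K$, we call the network \emph{matched} to $T$ if $c$ is a positive multiple of $K^{-1}r$. When $K$ has nonnegative entries, letting the transmitters cooperate with total received power $c^\tp Kc$, as in \cite{LT,Gastpar}, gives the lower bound $1-(r^\tp K^{-1}r)(c^\tp Kc)/(1+c^\tp Kc)$. By the Cauchy--Schwarz inequality, this bound is strictly below \eqref{eq:Du} unless $c$ and $K^{-1}r$ are proportional.

In a sensor network with the budget \eqref{eq:budget} we use the amplitudes of \cite{XCLG},
\begin{equation}\label{eq:c}
 c_i=\frac{a\,r_i}{v_i+\epsilon_i},
\end{equation}
where $a>0$ is such that $\sum_i\epsilon_ic_i^2=1$. Define
\begin{equation}\label{eq:J}
 s_i=\frac{r_i^2}{v_i+\epsilon_i},\qquad J=1+\sum_is_i .
\end{equation}
Then $c_ir_i=as_i$ and $c_i^2(v_i+\epsilon_i)=a^2s_i$. Hence $c^\tp r=a(J-1)$, $1+\sum_iv_ic_i^2=a^2(J-1)$, and $D^\un(T)=1/J$.

\section{Preliminaries}

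Every estimate of $\bT$ has distortion at least $\exp(-\frac2nI(\bT;\bY))$, and the uncoded scheme meets this bound. It therefore suffices to show that the uncoded scheme maximizes $I(\bT;\bY)$. This section collects the known inequalities that we need.

\subsection{Correlation of the Channel Inputs}

Expand each encoder in Hermite polynomials, $f_i=\sum_{k\ge1}f_{ik}$, where $k$ is the degree. The linear part is $f_{i1}(\bS_i)=C_i\bS_i$ for some $m\times n$ matrix $C_i$. If $V$ is a source component whose correlation with $S_i$ is $\rho$, then Mehler's formula gives $\E[f_{ik}(\bS_i)\mid\bV]=\rho^kf_{ik}(\bV)$. Consequently, terms of different degrees are uncorrelated, and
\begin{equation}\label{eq:hermite}
 \langle\bX_i,\bX_j\rangle=\sum_{k\ge1}K_{ij}^k\,G^{(k)}_{ij},
 \qquad G^{(k)}_{ij}=\langle f_{ik}(\bV),f_{jk}(\bV)\rangle .
\end{equation}
Each $G^{(k)}$ is a Gram matrix. For $K_{ij}\ge0$ we recover the maximal-correlation bound
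\begin{equation}\label{eq:maxcorr}
 \langle\bX_i,\bX_j\rangle\le K_{ij}\|\bX_i\|\,\|\bX_j\| .
\end{equation}
If $H$ is symmetric with nonnegative entries and $c$ has positive entries, then
\begin{equation}\label{eq:perron}
 H\preceq\diag\big((Hc)_i/c_i\big),
\end{equation}
because $2x_ix_j\le x_i^2c_j/c_i+x_j^2c_i/c_j$.

\subsection{Entropy Inequalities}

For $\mathbf A\in\mathbb{R}^k$ let $\cN(\mathbf A|V)=\frac1{2\pi e}\exp(\frac2kh(\mathbf A|V))$. If $\mathbf A$ and $\mathbf B$ are conditionally independent given $V$, the entropy-power inequality (EPI) states that $\cN(\mathbf A+\mathbf B|V)\ge\cN(\mathbf A|V)+\cN(\mathbf B|V)$. Suppose that a second joint law, marked by $\un$, attains equality, and let $\theta=\cN^\un(\mathbf A|V)/\cN^\un(\mathbf A+\mathbf B|V)$. By the concavity of the logarithm,
\begin{equation}\label{eq:epi}
 (h-h^\un)(\mathbf A+\mathbf B|V)\ge\theta\,(h-h^\un)(\mathbf A|V)+(1-\theta)\,(h-h^\un)(\mathbf B|V).
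\end{equation}

\begin{lm}[Hypercontractivity]\label{lm:hyper}
Let $Q$ be the law of two jointly Gaussian vectors $(\mathbf A,\mathbf B)$ whose canonical correlations are at most $\rho$. For every other joint law $P$,
\[
 D(P_{\mathbf A}\|Q_{\mathbf A})+D(P_{\mathbf B}\|Q_{\mathbf B})\le(1+\rho)D(P\|Q).
\]
\end{lm}
\begin{proof}
Nelson's inequality \cite{Nelson} gives $\E_Q[\phi(\mathbf A)\psi(\mathbf B)]\le\|\phi\|_{1+\rho}\|\psi\|_{1+\rho}$. Let $\phi^{1+\rho}$ and $\psi^{1+\rho}$ be the two marginal density ratios, and use $\E_P[\log\phi\psi]\le D(P\|Q)+\log\E_Q[\phi\psi]$.
\end{proof}

\begin{lm}[Oohama \cite{Oohama05}; Prabhakaran, Tse, Ramchandran \cite{PTR}]\label{lm:ceo}
In a sensor network, let $\bY_i=\bX_i+\bZ_i$ with independent Gaussian noises, and let $u_i=\exp(\frac2nI(\bS_i;\bY_i|\bT))$. For every set $\cB$ of sensors with $v_i>0$,
\[
 \exp\Big(\tfrac2nI\big(\bT;(\bY_i)_{i\in\cB}\big)\Big)\le1+\sum_{i\in\cB}w_i\big(1-1/u_i\big).
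\]
\end{lm}
\begin{proof}
The cited works treat discrete messages, but the same proof applies. Let $\cB\ne\emptyset$, and let $\mathcal Y=(\bY_i)_{i\in\cB}$, $\kappa=1+\sum_\cB w_i$, and $\tilde\bT=\kappa^{-1}\sum_\cB(r_i/v_i)\bS_i$. The difference $\bT-\tilde\bT$ has variance $1/\kappa$ per symbol and is independent of $(\tilde\bT,\mathcal Y)$. By the EPI and the chain rule,
\[
 \cN(\bT|\mathcal Y)-1/\kappa\ge\cN(\tilde\bT|\mathcal Y)=\kappa\,\cN(\bT|\mathcal Y)\,\cN(\tilde\bT|\bT,\mathcal Y).
\]
The $\bS_i$ are independent given $(\bT,\mathcal Y)$, so the EPI also gives $\cN(\tilde\bT|\bT,\mathcal Y)\ge\kappa^{-2}\sum_\cB w_i/u_i$. Solving for $1/\cN(\bT|\mathcal Y)$ proves the lemma.
\end{proof}

\section{Main Results}

\subsection{The Distortion Region of a Tree Source at Low SNR}

\begin{thm}\label{thm:tree}
For every Gauss--Markov tree source and all $p_1,\dots,p_L>0$ there exists a $\gamma_0>0$ with the following property. If $P_i=\gamma p_i$ with $0<\gamma\le\gamma_0$, then every code satisfying \eqref{eq:ind}, for any $n$ and $m$, has distortion at least $D^\un(T)$ on every node $T$.

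Hence, for any nodes $T_1,\dots,T_M$ and any bound on $m/n$ in $[1,\infty]$, the distortion region is
\[
 \big\{(D_1,\dots,D_M):D_j\ge D^\un(T_j)\text{ for all }j\big\}.
\]
\end{thm}
\begin{proof}
See Appendix \ref{app:tree}.
\end{proof}

\begin{rmk}
That extra bandwidth is useless is a multi-terminal effect. A single transmitter that observes $T$ lowers its distortion from $1/(1+P)$ to $e^{-P}$ by using unlimited bandwidth. For the bi-variate source with correlation $\rho\in(0,1)$ and equal energies $P$, the theorem shows that the optimal trade-off of \cite{Jain} without feedback is, for all sufficiently small $P$,
\[
 D=\frac{P(1-\rho^2)+1}{2P(1+\rho)+1}.
\]
\end{rmk}

\begin{rmk}\label{rmk:nontree}
The tree assumption cannot be replaced by positivity of all correlations, as a K\"orner--Marton scheme \cite{KM} shows. Let $\xi,\zeta$ be independent standard Gaussians, let $\eta>0$ be small, and let
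\[
 S_{1,2}=\sqrt{1-\eta^2}\,\xi\pm\eta\zeta,\qquad T=2\eta\xi+\sqrt{1-4\eta^2}\,\zeta .
\]
All correlations are positive, and $1-D^\un(T)\le16\eta^2P$ for $P_1=P_2=P$. The difference of the integers $\lfloor S_i/\eta\rfloor$ is within one of $2\zeta$. So their residues modulo a large absolute constant yield an estimate of $T$ with distortion at most $1/2$. Sending the residues reliably costs an energy $e_0$ per symbol that does not depend on $\eta$. Doing so for a fraction $P/e_0$ of the symbols gives $1-D\ge P/(2e_0)$. For small $\eta$, this beats the uncoded scheme at all small $P$.
\end{rmk}

\subsection{Asymmetric Sensor Networks}

In the rest of this section $m=n$. Let $D^*$ denote the least distortion achievable in a sensor network under the budget \eqref{eq:budget}.

\begin{thm}[A Universal Threshold]\label{thm:universal}
In every sensor network with $\max_i\Gamma_i\le1/4$,
\begin{equation}\label{eq:Dstar}
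 D^*=\Big(1+\sum_{i=1}^L\frac{r_i^2\,\Gamma_i}{1+(1-r_i^2)\Gamma_i}\Big)^{-1},
\end{equation}
and $D^*$ is achieved by the uncoded scheme \eqref{eq:c}.
\end{thm}
\begin{proof}
See Appendix \ref{app:universal}.
\end{proof}

The hypothesis does not limit the received SNR. The inputs add coherently, so in a large network $D^*$ can be arbitrarily small. The next theorem does not limit the power either.

\begin{thm}[All SNRs]\label{thm:allsnr}
If $\Gamma_1=\dots=\Gamma_L=\Gamma$, and if the observation SNRs are finite and satisfy $\max_iw_i-\min_iw_i\le1$, then \eqref{eq:Dstar} holds for every $\Gamma>0$.
\end{thm}
\begin{proof}
See Appendix \ref{app:allsnr}.
\end{proof}

Gastpar's symmetric network is the case of equal $w_i$. The theorem also covers every equal-gain network whose observation SNRs are at most $0$~dB. By \eqref{eq:c}, such a network is matched only if all the $w_i$ coincide.

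\begin{rmk}\label{rmk:fail}
Formula \eqref{eq:Dstar} is not true of all networks. Let $L=2$, $S_1=T$, and $r_2<1$. Then $J<1+\Gamma_1+w_2$. As $\Gamma_2\to\infty$, Sensor 2 can describe $S_2$ at an unbounded rate with a vanishing share of the budget. Separate coding with the code of \cite{Oohama97} then achieves $1/D\to(1+\Gamma_1)(1+w_2)$.
\end{rmk}

One half of the proof of Theorem \ref{thm:universal} is the following criterion.

\begin{prp}\label{prp:split}
Let $q_i=v_i/\epsilon_i$, and number the sensors so that $q_1\le\dots\le q_L$. If $q_L(J-s_1)\le1$, then \eqref{eq:Dstar} holds.
\end{prp}
\begin{proof}
See Appendix \ref{app:split}.
\end{proof}

\begin{rmk}\label{rmk:ind}
These results also apply under the individual constraints \eqref{eq:ind}. With $c_i=\sqrt{P_i}$, define
\[
 a=\frac{1+\sum_jv_jP_j}{c^\tp r},\qquad \epsilon_i=\frac{ar_i}{c_i}-v_i .
\]
Then $\sum_i\epsilon_iP_i=1$ and \eqref{eq:c} holds. If all $\epsilon_i$ are positive, then \eqref{eq:ind} implies \eqref{eq:budget}. In particular, uncoded transmission at full power is optimal whenever $\min_i\epsilon_i\ge4$.
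\end{rmk}

\subsection{The Bi-Variate Source}

For the problem of \cite{LT}, in which $S_1$ and $S_2$ are both estimated, we can give an explicit threshold.

\begin{thm}\label{thm:bivariate}
Let $S_1,S_2$ have correlation $\rho\in(0,1)$, and let $v=1-\rho^2$. If
\begin{equation}\label{eq:bivariate}
 (v+\sqrt v)\sqrt{P_1P_2}+\rho\sqrt v\,\max\{P_1,P_2\}\le\rho,
\end{equation}
then $(D_1,D_2)$ is in the distortion region if, and only if,
\[
 D_1\ge\frac{vP_2+1}{P_1+P_2+2\rho\sqrt{P_1P_2}+1},\qquad
 D_2\ge\frac{vP_1+1}{P_1+P_2+2\rho\sqrt{P_1P_2}+1}.
\]
\end{thm}
\begin{proof}
The uncoded scheme attains both bounds. For the converse, view $T=S_1$ as the target of a sensor network with $r_1=1$ and $r_2=\rho$. Remark \ref{rmk:ind} and \eqref{eq:bivariate} give $\epsilon_1>0$ and
\[
 \epsilon_2=\frac{\rho-v\sqrt{P_1P_2}}{\sqrt{P_1P_2}+\rho P_2}\ge\sqrt v .
\]
Thus $q_1=0$ and $q_2(J-s_1)=(v+v\epsilon_2)/(\epsilon_2^2+v\epsilon_2)\le1$. Proposition \ref{prp:split} yields the bound on $D_1$. The bound on $D_2$ follows by symmetry.
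\end{proof}

\begin{rmk}
The conclusion fails when $v\sqrt{P_1P_2}>\rho$, because lowering $P_2$ then lowers $D^\un(S_1)$. For equal powers and $\rho\le1/2$, the threshold \eqref{eq:bivariate} is therefore within a factor of three of the best possible.
\end{rmk}

\subsection{Arbitrary Source Covariances}

Our last result needs no tree structure and holds at any SNR. It shows that exact optimality survives small errors in the matching.

\begin{thm}\label{thm:open}
Let $L\ge2$, let $K$ be nonsingular with positive entries, and let the powers be such that the network is matched to $T$. Then $(K,r,P_1,\dots,P_L)$ has a neighborhood in which the least distortion on $T$ under \eqref{eq:ind} is given by \eqref{eq:Du}.
\end{thm}
\begin{proof}
See Appendix \ref{app:open}.
\end{proof}

\section{Summary}

We examined uncoded transmission over the Gaussian MAC in networks where the cooperative bound is not tight. We obtained:
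\begin{itemize}
\item The whole low-SNR distortion region of every Gauss--Markov tree source, for every bandwidth expansion (Theorem \ref{thm:tree}), with an explicit threshold for the bi-variate source at matched bandwidth (Theorem \ref{thm:bivariate}).
\item The minimal distortion of every sensor network below a universal threshold (Theorem \ref{thm:universal}), and of a class of asymmetric networks at all SNRs (Theorem \ref{thm:allsnr}).
\item The optimality of uncoded transmission near every positively correlated matched network (Theorem \ref{thm:open}).
\end{itemize}
Remarks \ref{rmk:nontree} and \ref{rmk:fail} show that some assumptions on the source and on the powers are needed. The exact set of networks for which uncoded transmission is optimal remains unknown.

\appendix

\section{Proof of Theorem \ref{thm:tree}}\label{app:tree}

The tree is finite, so it suffices to treat one node $T$. Fix a code. By padding its inputs with zeros we may assume $m\ge n$. In this appendix, all constants, including those implicit in $O(\cdot)$ and in ``small $\gamma$,'' depend only on the source and on $p_1,\dots,p_L$. They do not depend on $n$, $m$, or the code.

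\subsection{The Loss in Received Energy}

Define
\[
 \ell_{ij}=c_ic_jK_{ij}-\langle\bX_i,\bX_j\rangle,\qquad
 \ell_\cA=\sum_{i,j\in\cA}\ell_{ij},\qquad \ell=\ell_\cL .
\]
By \eqref{eq:maxcorr}, $0\le\ell_{ij}\le\ell$. We shall show that the loss $\ell$ costs the code a fixed multiple of $\ell$ in mutual information, whereas all its gains are $O(\gamma\ell)$.

Let $U$ be an $m\times n$ matrix with orthonormal columns whose range contains that of $C_1$. Let $\Pi=UU^\tp$ and $\Pi^\perp=I-\Pi$. We compare the code with the \emph{reference scheme} $\bX_i=c_iU\bS_i$. It is equivalent to the uncoded scheme, and we mark its quantities by $\un$.

\begin{lm}\label{lm:loss}
For all $i,j$, both $\langle\Pi^\perp\bX_i,\Pi^\perp\bX_j\rangle$ and $\langle\Pi\bX_i,\Pi\bX_j\rangle-c_ic_jK_{ij}$ are $O(\ell)$.
\end{lm}
\begin{proof}
Let $\bar C_i=C_i/c_i$ and $\nu_i=\|\bX_i-C_i\bS_i\|^2/c_i^2$, so that $\|\bar C_i\|^2+\nu_i\le1$. For $j\ne1$, \eqref{eq:hermite} gives
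\[
 \frac{\langle\bX_1,\bX_j\rangle}{c_1c_j}\le
 K_{1j}\Big(1-\frac{\nu_1+\nu_j+\|\bar C_1-\bar C_j\|^2}2\Big)+K_{1j}^2\frac{\nu_1+\nu_j}2 .
\]
Since $0<K_{1j}<1$, each of $\nu_1$, $\nu_j$, and $\|\bar C_1-\bar C_j\|^2$ is $O(\ell/\gamma)$. As $\Pi^\perp C_1=0$, we get for every $i$
\[
 \|\Pi^\perp\bX_i\|^2\le c_i^2\big(\|\bar C_i-\bar C_1\|^2+\nu_i\big)=O(\ell).
\]
This bounds the first quantity in the lemma. The two quantities sum to $-\ell_{ij}$.
\end{proof}

\subsection{Splitting the Noise}

Root the tree at $T$ and delete the branches that contain no observed node. Working from the leaves to the root, we form pairs $(V,\cA)$ of a node and a set of transmitters by three operations.
\begin{itemize}
\item \emph{Start:} form $(S_i,\{i\})$ for each $i$.
\item \emph{Merge:} replace two pairs $(V,\cA)$ and $(V,\cB)$ at the same node by $(V,\cA\cup\cB)$.
\item \emph{Lift:} once $\cA$ contains all transmitters at or below $V$, replace $(V,\cA)$ by $(V',\cA)$, where $V'$ is the parent of $V$.
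\end{itemize}
Fix one such sequence ending in $(T,\cL)$. For every pair $(V,\cA)$ in it, the tree structure gives the Markov chain
\begin{equation}\label{eq:markov}
 (S_i)_{i\in\cA}\;-\;V\;-\;\big(T,(S_j)_{j\notin\cA}\big).
\end{equation}

Define
\[
 \delta_i=c_i\Big(\frac{1+c^\tp Kc}{c^\tp r}\,r_i-(Kc)_i\Big).
\]
These numbers sum to one. They equal $c_ir_i/c^\tp r+O(\gamma)$, so for small $\gamma$ they are bounded away from zero. Consider the scalar variables $y_i=c_iS_i+z_i$, with independent Gaussian $z_i$ of variance $\delta_i$. Write $y_\cA=\sum_{i\in\cA}y_i$ and $\sigma_\cA^2=\Var(y_\cA)$.

\begin{lm}\label{lm:suff}
For every pair $(V,\cA)$, the sum $y_\cA$ is a sufficient statistic of $(y_i)_{i\in\cA}$ for $V$.
\end{lm}
\begin{proof}
By the choice of $\delta_i$, the ratio $\Cov(y_i,y_\cL)/\Cov(y_i,T)$ does not depend on $i$. For $i\in\cA$ and $j\notin\cA$, \eqref{eq:markov} gives $\Cov(y_i,T)=\Cov(y_i,V)\Cov(V,T)$ and $\Cov(y_i,y_j)=\Cov(y_i,V)\Cov(V,y_j)$. Subtracting, we find a single number $\tau$ with $\Cov(y_i,y_\cA)=\tau\Cov(y_i,V)$ for all $i\in\cA$. Summing over $i\in\cA$ shows that $\tau\ne0$. So $V-y_\cA/\tau$ is independent of $(y_i)_{i\in\cA}$.
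\end{proof}

On the range of $\Pi^\perp$ we use a slightly different split. Put $\delta'_\cL=1$ and undo the merges one at a time. For the merge of $\cA$ and $\cB$ into $\cC$ at $V$, put
\[
 \delta'_\cA=\theta\delta'_\cC,\qquad \delta'_\cB=(1-\theta)\delta'_\cC,\qquad
 \theta=\frac{\Var(y_\cA|V)}{\Var(y_\cC|V)} .
\]
This defines positive numbers $\delta_i'=\delta'_{\{i\}}$ that sum to one. Both $\Var(y_\cA|V)$ and $\sigma_\cA^2$ equal $\sum_{i\in\cA}\delta_i+O(\gamma)$. Hence, for every pair,
\begin{equation}\label{eq:close}
 \delta'_\cA=\sigma_\cA^2+O(\gamma).
\end{equation}
We now write $\bZ=\sum_i\bZ_i$, with independent Gaussian $\bZ_i$ of covariance $\delta_i\Pi+\delta_i'\Pi^\perp$, and let $\bY_\cA=\sum_{i\in\cA}(\bX_i+\bZ_i)$. Thus $\bY_\cL=\bY$.

\subsection{Induction over the Tree}

With a pair $(V,\cA)$ we associate
\begin{gather*}
 d=\tfrac1n\big[I^\un(\bV;\bY_\cA)-I(\bV;\bY_\cA)\big],\qquad
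 g=\tfrac1n\big[h^\un(\bY_\cA|\bV)-h(\bY_\cA|\bV)\big],\\
 \Delta=\tfrac1nD\big(P_{\bY_\cA}\big\|P^\un_{\bY_\cA}\big).
\end{gather*}
All three are finite, and $n(d+g)=h^\un(\bY_\cA)-h(\bY_\cA)$. The reference law of $\bY_\cA$ is Gaussian with covariance $\sigma_\cA^2\Pi+\delta'_\cA\Pi^\perp$. Therefore
\begin{align}
 0\le\Delta&=d+g-\frac{\ell_\cA}{2\sigma_\cA^2}
 +\Big(\frac1{2\delta'_\cA}-\frac1{2\sigma_\cA^2}\Big)\Big\|\Pi^\perp\sum_{i\in\cA}\bX_i\Big\|^2\notag\\
 &=d+g-\frac{\ell_\cA}{2\sigma_\cA^2}+O(\gamma\ell),\label{eq:Delta}
\end{align}
where the last step uses \eqref{eq:close} and Lemma \ref{lm:loss}.

\begin{lm}\label{lm:induction}
For every pair there is a constant $\kappa\ge0$ such that, for small $\gamma$,
\begin{equation}\label{eq:induction}
 d\ge-O(\gamma\ell)\qquad\text{and}\qquad g\le\kappa d+O(\gamma\ell).
\end{equation}
\end{lm}
\begin{proof}
We follow the three operations. By the first inequality, the constant $\kappa$ in the second may always be increased.

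\emph{Start.} Here $g=0$, and \eqref{eq:Delta} gives $d\ge-O(\gamma\ell)$.

\emph{Lift.} Let $\rho$ be the correlation of $V$ and $V'$, and let $d',g'$ belong to the new pair. The vector $\bV'-\rho\bV$ is Gaussian and independent of $(\bV,\bY_\cA)$. Apply \eqref{eq:epi} to the sum $\rho\bV+(\bV'-\rho\bV)$, conditioned on $\bY_\cA$. The reference scheme attains equality in this EPI, so
\[
 d'\ge\theta d,\qquad \theta=\rho^2+O(\gamma).
\]
In particular $d'\ge-O(\gamma\ell)$. Since $d'+g'=d+g$,
\[
 g'\le(1+\kappa)d+O(\gamma\ell)\le2\rho^{-2}(1+\kappa)d'+O(\gamma\ell).
\]

\emph{Merge.} Let $\cC=\cA\cup\cB$, and mark the quantities of the three pairs by subscripts. We may use one $\kappa$ for both $\cA$ and $\cB$. By \eqref{eq:markov}, $\bY_\cA$ and $\bY_\cB$ are independent given $\bV$, so
\[
 I(\bV;\bY_\cC)\le I(\bV;\bY_\cA,\bY_\cB)=I(\bV;\bY_\cA)+I(\bV;\bY_\cB)-I(\bY_\cA;\bY_\cB).
\]
By Lemma \ref{lm:suff}, the reference scheme attains equality. Thus
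\begin{equation}\label{eq:merge}
 d_\cC\ge d_\cA+d_\cB+\tfrac1n\big[I(\bY_\cA;\bY_\cB)-I^\un(\bY_\cA;\bY_\cB)\big].
\end{equation}
Let $P$ and $Q$ be the laws of $(\bY_\cA,\bY_\cB)$ under the code and under the reference scheme, and let $\imath$ be the logarithm of the density of $Q$ with respect to the product of its marginals. Then
\[
 I(\bY_\cA;\bY_\cB)=D(P\|Q)-n\Delta_\cA-n\Delta_\cB+\E_P[\imath],\qquad
 I^\un(\bY_\cA;\bY_\cB)=\E_Q[\imath].
\]
The correlation coefficient $\rho$ of $y_\cA$ and $y_\cB$ is $O(\gamma)$. The function $\imath$ is a constant plus a linear combination of $|\Pi\bY_\cA|^2$, $|\Pi\bY_\cB|^2$, and $\bY_\cA^\tp\Pi\bY_\cB$, with coefficients $O(\gamma)$. So Lemma \ref{lm:loss} gives $\frac1n(\E_P[\imath]-\E_Q[\imath])=O(\gamma\ell)$. The canonical correlations of $Q$ are at most $\rho$, so Lemma \ref{lm:hyper} gives $\frac1nD(P\|Q)\ge(1-\rho)(\Delta_\cA+\Delta_\cB)$. Substituting in \eqref{eq:merge},
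\[
 d_\cC\ge d_\cA+d_\cB-\rho(\Delta_\cA+\Delta_\cB)-O(\gamma\ell).
\]
By \eqref{eq:Delta} and the induction hypothesis, $\Delta_\cA\le(1+\kappa)d_\cA+O(\gamma\ell)$, and likewise for $\cB$. For small $\gamma$ we have $\rho(1+\kappa)\le1/2$, and hence
\[
 d_\cC\ge\tfrac12(d_\cA+d_\cB)-O(\gamma\ell)\ge-O(\gamma\ell).
\]
Finally, by the choice of the $\delta_i'$, the reference covariances of $\bY_\cA$ and $\bY_\cB$ given $\bV$ are proportional. So \eqref{eq:epi} applies to their sum and gives
\[
 g_\cC\le\theta g_\cA+(1-\theta)g_\cB\le\kappa(d_\cA+d_\cB)+O(\gamma\ell)\le2\kappa d_\cC+O(\gamma\ell).\qedhere
\]
\end{proof}

To conclude, apply \eqref{eq:Delta} and \eqref{eq:induction} to the pair $(T,\cL)$:
\[
 (1+\kappa)d\ge\frac{\ell}{2(1+c^\tp Kc)}-O(\gamma\ell).
\]
For small $\gamma$ the right-hand side is nonnegative. Thus $I(\bT;\bY)\le I^\un(\bT;\bY)$. \hfill$\Box$

\section{Proof of Proposition \ref{prp:split}}\label{app:split}

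We derive $L+1$ upper bounds on $I(\bT;\bY)$, each tight for the uncoded scheme. We then average them so that only second moments of the inputs remain. The budget \eqref{eq:budget} is used only in the last step.

\subsection{A Family of Bounds}

Split $\bZ$ into independent white Gaussian vectors $\bZ_i$ of variance $\epsilon_ic_i^2$ per symbol, with $c$ as in \eqref{eq:c}. Let $\bY_i=\bX_i+\bZ_i$, let $u_i$ be as in Lemma \ref{lm:ceo}, and define $t_i$ by $u_i=(1+q_i)e^{t_i}$. If $q_i=0$, then $t_i=0$. We have
\begin{equation}\label{eq:t}
 \cN(\bY_i|\bT)=\epsilon_ic_i^2u_i=a^2s_ie^{t_i},
\end{equation}
and for $q_i>0$,
\begin{equation}\label{eq:t2}
 w_i(1-1/u_i)=s_i+\frac{s_i}{q_i}(1-e^{-t_i})\le s_i+\frac{s_it_i}{q_i}.
\end{equation}

For $0\le k\le L$ let $\bar s_k=s_1+\dots+s_k$, $J_k=J-\bar s_k$, and $x_k=\bar s_k/J_k$. Write $\bY_{\le k}$ and $\bY_{>k}$ for the sums of the $\bY_i$ over $i\le k$ and over $i>k$, and similarly for the inputs. Let $k\ge1$ be such that $q_i>0$ for all $i>k$. The $\bY_i$ are independent given $\bT$, so
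\[
 I(\bT;\bY)\le I\big(\bT;(\bY_i)_{i>k}\big)+h(\bY_{\le k}-x_k\bY_{>k})-h(\bY_{\le k}|\bT).
\]
We bound the three terms separately. By Lemma \ref{lm:ceo} and \eqref{eq:t2},
\[
 \tfrac2nI\big(\bT;(\bY_i)_{i>k}\big)\le\log J_k+\frac1{J_k}\sum_{i>k}\frac{s_it_i}{q_i}.
\]
Let $M_k=\|\bX_{\le k}-x_k\bX_{>k}\|^2$. In the uncoded scheme, $\bY_i$ is $as_i\bT$ plus independent noise of variance $a^2s_i$, which gives $\|\bY_{\le k}-x_k\bY_{>k}\|^2=a^2Jx_k$. Hence, for any code,
\[
 \log\cN(\bY_{\le k}-x_k\bY_{>k})\le\log(a^2Jx_k)+\frac{M_k-M_k^\un}{a^2Jx_k}.
\]
By the EPI, \eqref{eq:t}, and Jensen's inequality,
\[
 \log\cN(\bY_{\le k}|\bT)\ge\log(a^2\bar s_k)+\frac1{\bar s_k}\sum_{i\le k}s_it_i .
\]
Together these give
\begin{equation}\label{eq:family}
 \tfrac2nI(\bT;\bY)-\log J\le\frac1{J_k}\sum_{i>k}\frac{s_it_i}{q_i}-\frac1{\bar s_k}\sum_{i\le k}s_it_i+\frac{M_k-M_k^\un}{a^2Jx_k}.
\end{equation}
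If $q_1>0$, then \eqref{eq:family} also holds for $k=0$ with the last two terms omitted.

\subsection{Averaging the Bounds}

Let $\tau_1=1$, $\tau_{L+1}=0$, and
\[
 \tau_{k+1}=\tau_k\,\frac{q_k+x_k}{q_{k+1}+x_k},\qquad1\le k<L .
\]
Define the weights $\pi_0=Jq_1$ and $\pi_k=\bar s_k(\tau_k-\tau_{k+1})$ for $1\le k\le L$. They are nonnegative, and their sum $\pi$ is positive. If $q_{k+1}=0$ then $\pi_k=0$, so \eqref{eq:family} is available whenever $\pi_k>0$. The recursion states that $\pi_k/J_k=q_{k+1}\tau_{k+1}-q_k\tau_k$ for $1\le k<L$. Therefore, for every $i$,
\begin{equation}\label{eq:weights}
 \sum_{k<i}\frac{\pi_k}{J_k}=q_i\tau_i,\qquad\sum_{k\ge i}\frac{\pi_k}{\bar s_k}=\tau_i .
\end{equation}
When we add the bounds \eqref{eq:family} with these weights, all the $t_i$ cancel. What remains is
\begin{equation}\label{eq:average}
 a^2J\pi\Big(\tfrac2nI(\bT;\bY)-\log J\Big)\le\sum_{i,j}\omega_{ij}\big(\langle\bX_i,\bX_j\rangle-c_ic_jK_{ij}\big),
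\end{equation}
where $\omega$ is the symmetric matrix of the quadratic form $\sum_{k\ge1}\pi_kM_k/x_k$.

The entries of $\omega$ are nonnegative. Indeed, the term $k=L$ contributes $\tau_L$ to every entry, and a term $1\le k<L$ contributes at least $-\pi_k$. By \eqref{eq:weights} and the hypothesis,
\[
 \sum_{1\le k<L}\pi_k\le J_1\sum_{k<L}\frac{\pi_k}{J_k}=(J-s_1)q_L\tau_L\le\tau_L .
\]

Let $H_{ij}=\omega_{ij}K_{ij}$. Inequality \eqref{eq:average} holds in particular for $\bX_i=c_i'\bS_i$ with any $c'\in\mathbb{R}^L$, and it is an equality at $c'=c$. So its two sides have the same gradient in $c'$ at $c$. For these inputs,
\[
 \tfrac2nI(\bT;\bY)=\log\Big(1+\frac{(r^\tp c')^2}{1+\sum_iv_ic_i'^2}\Big),
\]
whose $i$th partial derivative at $c$ is $2\epsilon_ic_i/(a^2J)$. Hence $(Hc)_i=\pi\epsilon_ic_i$. By \eqref{eq:maxcorr} and \eqref{eq:perron}, for an arbitrary code the right-hand side of \eqref{eq:average} is at most
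\[
 \sum_{i,j}H_{ij}\|\bX_i\|\,\|\bX_j\|-c^\tp Hc\le\pi\Big(\sum_i\epsilon_i\|\bX_i\|^2-1\Big).
\]
Under \eqref{eq:budget} this is nonpositive, so $\frac2nI(\bT;\bY)\le\log J$. \hfill$\Box$

\section{Proofs of Theorems \ref{thm:universal}, \ref{thm:allsnr}, and \ref{thm:open}}

\subsection{A Bound from the Hermite Spectrum}

\begin{lm}\label{lm:spectral}
Let $m=n$. Let $V$ be a standard Gaussian that is jointly Gaussian with the observations, and let $\varrho_i=\E[VS_i]$ and $K_\perp=K-\varrho\varrho^\tp$. Choose $y,b\in\mathbb{R}^L$ with $\varrho=K_\perp y+b$, and define
\[
 \alpha=1+y^\tp K_\perp y,\qquad (H_k)_{ij}=\alpha K_{ij}^k-(\alpha-1)\varrho_i^k\varrho_j^k .
\]
If $\Lambda=\diag(\lambda_i)$ satisfies $bb^\tp\preceq\Lambda$ and $H_k\preceq\Lambda$ for all $k\ge2$, then every code satisfies
\[
 \exp\big(\tfrac2nI(\bV;\bY)\big)\le\alpha+\sum_i\lambda_i\|\bX_i\|^2 .
\]
\end{lm}
\begin{proof}
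Let $\mathbf R=\sum_i(\bX_i-C_i\bS_i)$ be the nonlinear part of the input. Let $\mathbf R_1=\E[\mathbf R|\bV]$ and $\mathbf R_2=\mathbf R-\mathbf R_1$. Then
\[
 \bY=F\bV+\mathbf R_1+\mathbf W+(\mathbf R_2+\bZ),\qquad
 F=\sum_i\varrho_iC_i,\qquad \mathbf W=\sum_iC_i(\bS_i-\varrho_i\bV).
\]
The four summands are uncorrelated. Let $\Xi$, $\Sigma$, and $M$ be the covariance matrices of the last three. The vector $\mathbf W$ is Gaussian and independent of $\bV$. So
\begin{align*}
 h(\bY|\bV)-h(\bZ)&=I(\bS_1,\dots,\bS_L;\bY|\bV)\ge I(\mathbf W;\bY,\bV)\\
 &\ge I(\mathbf W;\mathbf W+\mathbf R_2+\bZ)\ge\frac12\log\frac{\det(\Sigma+M)}{\det M}.
\end{align*}
The last step bounds the conditional entropy of $\mathbf W$, on its support, by the Gaussian entropy of its linear estimation error. Bounding $h(\bY)$ by its covariance, we get
\begin{equation}\label{eq:masking}
 e^{2I(\bV;\bY)}\le\frac{\det(FF^\tp+\Xi+\Sigma+M)}{\det(\Sigma+M)}\,\det M .
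\end{equation}

Let $F_b=\sum_ib_iC_i$ and $\Phi=F_bF_b^\tp+\Xi$. We have $F-F_b=\sum_i(K_\perp y)_iC_i$ and $\Sigma=\sum_{i,j}(K_\perp)_{ij}C_iC_j^\tp$. The Cauchy--Schwarz inequality for the form $K_\perp$ gives $|(F-F_b)^\tp z|^2\le(\alpha-1)z^\tp\Sigma z$. For $z\ne0$, the triangle inequality and Cauchy--Schwarz then give
\begin{align*}
 z^\tp(FF^\tp+\Xi)z&\le\Big(\sqrt{(\alpha-1)z^\tp\Sigma z}+\sqrt{z^\tp\Phi z}\Big)^2\\
 &\le\Big(\alpha-1+\frac{z^\tp\Phi z}{z^\tp Mz}\Big)z^\tp(\Sigma+M)z .
\end{align*}
Equivalently,
\[
 \frac{z^\tp(FF^\tp+\Xi+\Sigma+M)z}{z^\tp(\Sigma+M)z}\le\frac{z^\tp(\alpha M+\Phi)z}{z^\tp Mz}.
\]
By the Courant--Fischer theorem, the same inequality holds between the ordered generalized eigenvalues of the two pairs of matrices, and hence between their products. So the right-hand side of \eqref{eq:masking} is at most $\det(\alpha M+\Phi)$. By the arithmetic--geometric mean inequality and Mehler's formula,
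\begin{align*}
 \exp\big(\tfrac2nI(\bV;\bY)\big)&\le\alpha+\|F_b\|^2+\alpha\|\mathbf R\|^2-(\alpha-1)\|\mathbf R_1\|^2\\
 &=\alpha+b^\tp G^{(1)}b+\sum_{k\ge2}\tr\big(H_kG^{(k)}\big)\le\alpha+\sum_{k\ge1}\tr\big(\Lambda G^{(k)}\big).
\end{align*}
The last sum equals $\sum_i\lambda_i\|\bX_i\|^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:universal}}\label{app:universal}

Here $\epsilon_i\ge4$ for all $i$. If $J\le4$, then $q_LJ\le1$ and Proposition \ref{prp:split} applies. So assume $J>4$. We use Lemma \ref{lm:spectral} with $V=T$, for which $\varrho=r$ and $K_\perp=\diag(v_i)$. Take
\[
 y_i=\frac{r_i}{v_i+\epsilon_i},\qquad b_i=\epsilon_iy_i,\qquad
 \beta=\sum_i\epsilon_iy_i^2,\qquad \lambda_i=\beta\epsilon_i .
\]
Then $\alpha=1+\sum_iv_iy_i^2$ and $\alpha+\beta=J$. Under \eqref{eq:budget}, the conclusion of the lemma thus gives $\exp(\frac2nI(\bT;\bY))\le J$. It remains to check its hypotheses.

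Since $\sum_ib_i^2/\lambda_i=1$, we have $bb^\tp\preceq\Lambda$. Next,
\[
 \beta-\alpha=\sum_is_i\frac{\epsilon_i-v_i}{\epsilon_i+v_i}-1\ge\tfrac35(J-1)-1>0 .
\]
For $x\in\mathbb{R}^L$, this and Cauchy--Schwarz give
\[
 x^\tp H_kx=\alpha\sum_i(1-r_i^{2k})x_i^2+\Big(\sum_ir_i^kx_i\Big)^2
 \le\beta\sum_i\Big(1-r_i^{2k}+r_i^{2k-2}\frac{(v_i+\epsilon_i)^2}{\epsilon_i}\Big)x_i^2 .
\]
The bracket is affine in $r_i^{2k-2}$, which lies in $[0,r_i^2]$ for $k\ge2$. At the left endpoint the bracket equals $1$. At the right endpoint it equals
\[
 r_i^2\epsilon_i+v_i\big(1+r_i^2+r_i^2(2+v_i/\epsilon_i)\big)\le r_i^2\epsilon_i+4v_i\le\epsilon_i ,
\]
where we used $r_i^2(2+v_i/\epsilon_i)\le(1-v_i)(2+v_i)\le2$. Hence $H_k\preceq\Lambda$. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:open}}\label{app:open}

We first make a choice in Lemma \ref{lm:spectral} that serves both remaining theorems. Let $K$ be nonsingular, and let
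\[
 \mu=\frac{K^{-1}r}{\sqrt{r^\tp K^{-1}r}},\qquad V=\sum_i\mu_iS_i,\qquad\varrho=K\mu .
\]
The variable $T$ is a positive multiple of $V$ plus noise that is independent of the observations. So a code is optimal for $T$ if, and only if, it is optimal for $V$.

Under the uncoded scheme, the covariance of the observations given the channel output is $R=(K^{-1}+cc^\tp)^{-1}$. Let $b=R\mu/(\mu^\tp R\mu)$ and $y=-K^{-1}b$. Since $\mu^\tp b=1$, we have $K_\perp y=\varrho-b$, and
\[
 \alpha=b^\tp K^{-1}b,\qquad\frac1{D^\un(V)}=\frac1{\mu^\tp R\mu}=b^\tp R^{-1}b=\alpha+(b^\tp c)^2 .
\]
Suppose that $b$ has positive entries, and let $\lambda_i=b_i(b^\tp c)/c_i$. Then $\sum_ib_i^2/\lambda_i=1$ and $\sum_i\lambda_ic_i^2=(b^\tp c)^2$. By Lemma \ref{lm:spectral}, the uncoded scheme is optimal among all codes with $\sum_i\lambda_i\|\bX_i\|^2\le\sum_i\lambda_ic_i^2$, provided that
\begin{equation}\label{eq:criterion}
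 H_k\preceq\Lambda\qquad\text{for all }k\ge2 .
\end{equation}

In a matched network $c$ is proportional to $\mu$. Then $b=\varrho$, which has positive entries, and $\alpha=1$ and $\lambda_ic_i=(Kc)_i$. The off-diagonal entries of $K$ lie in $(0,1)$, so
\[
 \lambda_ic_i>\alpha\sum_jK_{ij}^2c_j,\qquad i\in\cL .
\]
These strict inequalities, and the positivity of $b$ and of the entries of $K$, persist in a neighborhood. There, since $\alpha\ge1$, \eqref{eq:perron} gives for all $k\ge2$
\[
 H_k\preceq\alpha\,(K_{ij}^k)_{i,j}\preceq\alpha\diag\Big(\sum_jK_{ij}^2c_j/c_i\Big)\preceq\Lambda .
\]
This is \eqref{eq:criterion}. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:allsnr}}\label{app:allsnr}

We keep the notation of Appendix \ref{app:open}, with $c$ as in \eqref{eq:c}. Under the uncoded scheme, the covariance of $S_i$ and $T$ given the channel output is
\[
 r_i-\frac{a(J-1)r_i+v_ic_i}{aJ}=\frac{\epsilon_ic_i}{aJ}.
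\]
The $\epsilon_i$ are equal, so $b$ is a positive multiple of $c$ and $\Lambda=|b|^2I$. The constraint associated with $\Lambda$ is then the budget \eqref{eq:budget}, and it remains to verify \eqref{eq:criterion}.

Let $w_1$ be the largest observation SNR, and let $W=\sum_iw_i$ and $\chi=(W-w_1)/(1+w_1)$. Since $r_j^2=w_j/(1+w_j)$ and $w_1\le1+w_j$, we have for every $i$
\[
 r_i^2\sum_{j\ne i}r_j^2\le r_1^2\sum_{j\ne1}r_j^2\le\chi .
\]
So for $k\ge2$ the matrix $(K_{ij}^k)_{i,j}$ has row sums at most $1+\chi$. Moreover, $\varrho$ is $r$ times a factor of at least one, so $(K_{ij}^k-\varrho_i^k\varrho_j^k)_{i,j}\preceq\diag(1-r_i^{2k})\preceq I$. Therefore $H_k\preceq(\alpha+\chi)I$, and it suffices to prove
\begin{equation}\label{eq:goal}
 |b|^2-b^\tp K^{-1}b\ge\chi .
\end{equation}

As $b$ is proportional to $c$ and $|c|^2=\Gamma$, the vector $(K^{-1}+\Gamma I)b=R^{-1}b$ is proportional to $\mu$. Hence $b$ minimizes $x^\tp K^{-1}x+\Gamma|x|^2$ on the hyperplane $\mu^\tp x=1$. The shortest vector of this hyperplane is $b_0=\mu/|\mu|^2$. It follows that $|b|\ge|b_0|$ and $b^\tp K^{-1}b\le b_0^\tp K^{-1}b_0$. So it is enough to prove \eqref{eq:goal} for $b_0$, which does not depend on $\Gamma$.

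With $\phi_i=r_i/v_i$ we have
\[
 K^{-1}=\diag(1/v_i)-\frac{\phi\phi^\tp}{1+W},\qquad\mu=\frac{\phi}{\sqrt{W(1+W)}} .
\]
Let $z$ be a random variable that takes the value $1+w_i=1/v_i$ with probability $w_i/W$. Then $|\phi|^2=W\,\E[z]$ and $\sum_i\phi_i^2/v_i=W\,\E[z^2]$, which gives
\[
 |b_0|^2=\frac{1+W}{\E[z]},\qquad b_0^\tp K^{-1}b_0=1+\frac{(1+W)\Var(z)}{\E[z]^2}.
\]
By hypothesis, $z$ lies in $[z_1-1,z_1]$, where $z_1=1+w_1$. With $\eta=z_1-\E[z]$ we thus have $\Var(z)\le\eta-\eta^2$, and
\[
 \E[z]-\Var(z)\ge z_1-2\eta+\eta^2\ge\frac{(z_1-\eta)^2}{z_1}=\frac{\E[z]^2}{z_1}.
\]
Consequently $|b_0|^2-b_0^\tp K^{-1}b_0\ge(1+W)/z_1-1=\chi$. \hfill$\Box$

\end{document}
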